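# NONREDUCED COMPONENTS OF THE HILBERT SCHEME OF CURVES OF GIVEN DEGREE AND GENUS

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

Let $H_{d,g,r}$ be the Hilbert scheme of smooth irreducible nondegenerate curves of degree $d$ and genus $g$ in complex $\mathbb P^r$. We call an irreducible component *nonreduced* if the scheme is nonreduced at its generic point. Ciliberto, Lopez and Miranda ([CLM, Theorem (4.11)]) found the first such components with $r>3$, by cutting cones over curves of genus 1 and 2 with hypersurfaces. For each $r\ge 10$ this gives one or two sequences of pairs $(d,g)$. Our aim is to decide, for fixed $r$ and large $g$, which pairs occur.

Set $s=\lfloor (4r+1)/3\rfloor$ and consider the inequalities

$$2sg\le (d-r)(d-r+s),\tag{1.1}$$

$$d\le (r-3)\Big\lceil \frac{2g-2-d}{4}\Big\rceil+8.\tag{1.2}$$

Asymptotically they say that $\frac{r+1}{2(r-3)}\,d\le g\le \frac{d^2}{2s}$. In section 5 we show that, for $r\ge7$ and $g$ large, $H_{d,g,r}$ has a nonreduced component for **every** pair satisfying (1.1) and (1.2) (Theorem (5.1)). This includes pairs with positive Brill–Noether number. For $r=5,6$ the same holds with $3g\ge 7d$ in place of (1.2).

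In section 6 we prove converses. If $r\ge14$ and (1.2) fails, every component is generically smooth (Theorem (6.1)). If $r\not\equiv2 \pmod 3$, the pairs that violate (1.1) and carry a nonreduced component have density zero (Theorem (6.2)). So when $r\ge 14$ and $r\not\equiv 2\pmod 3$, the two inequalities are necessary and sufficient outside a set of density zero.

For $r=3$ many examples have followed Mumford's ([Mu]); see [KO], where the threshold $g\approx d^2/8$ for curves on cubic surfaces is discussed. Martin-Deschamps and Perrin ([MP]) showed that the Hilbert scheme of locally Cohen–Macaulay space curves is almost never reduced. Vakil ([V]) realized every singularity type with smooth curves, but without prescribing $d,g,r$. Choi, Iliev and Kim ([CIK2], [CIK3]) constructed nonreduced components from curves on cones, with $r$ determined by $d$ and $g$. Nasu ([N1], [N2]) gave infinite sequences in $\mathbb P^4$ and $\mathbb P^5$. To our knowledge, for no fixed $r\ge 4$ was a set of pairs of positive density known.

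Our components come from base points of the residual series $|\omega_C(-1)|$. In section 2 we show that these produce first order deformations whose obstruction is a second order Gaussian map. We apply this to tetragonal curves in section 3 and to curves on conic bundles in section 4.

Several ingredients have precedents. Inner projection is the source of the examples in [CIK2], and obstructing deformations by means of poles is an idea of Mukai and Nasu ([MN]). Components of $k$-gonal curves were found by Keem ([Ke]), and the dimension counts in Theorem (6.1) follow the method of [Ki], [CIK1]. Reaching every genus on rational surfaces through sums of squares goes back to the work on Halphen's problem in [GP], [CS], [P].

Throughout, $r$ is fixed. Constants $c,c',c_1$ and those implied by $O(\cdot)$ depend only on $r$.

## 2. BASE POINTS OF THE RESIDUAL SERIES AND OBSTRUCTIONS

Let $[C]\in H_{d,g,r}$, $g\ge2$, be embedded by $V\subset H^0(L)$. Put $M=\omega_C\otimes L^{-1}$, $W=H^0(M)$ and $\alpha=\dim W$. Twisting the sequence of principal parts $0\to N_C^*\otimes L\to V\otimes\mathcal O_C\to P^1(L)\to0$ by $M$ gives the Gaussian map
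$$\mu:V\otimes W\to H^0(P^1(L)\otimes M).$$
Its kernel is dual to $H^1(N_C)$. It consists of the tensors $\sum v_i\otimes w_i$ with $\sum v_iw_i=0$ and $\sum v_i\,dw_i=0$.

Suppose that $(C,L)$ moves in an irreducible family with $w$ moduli, on which $h^0(L)$ is constant. Varying also the $r+1$ sections, we get a subvariety $\mathcal Z\subset H_{d,g,r}$ of dimension $w+(r+1)h^0(L)-1$. Since $\chi(N_C)=4g-4+(r+1)(h^0(L)-\alpha)$, we have
$$h^0(N_C)-\dim\mathcal Z=4g-3-w-\operatorname{rk}\mu .\tag{2.1}$$
If $\mathcal Z$ is dense in a component, then $\dim \mathcal Z\ge\chi(N_C)$, that is
$$w+(r+1)\alpha\ge 4g-3.\tag{2.2}$$

Now assume that $M=\psi^*\mathcal M(B)$, where:

- $\psi:C\to Y$ is a nonconstant morphism to a smooth variety, whose normal sheaf satisfies $H^1(N_\psi)=0$;
- $B=p_1+\dots+p_b$ is reduced and $b\ge1$;
- $\mathcal M$ is a line bundle on $Y$ and $H^0(\mathcal M)\to W$ is surjective.

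Choose a coordinate $z$ centred at each $p_j$. Near $\psi(p_j)$ choose coordinates on $Y$ and a frame $\mathbf e$ of $\mathcal M$. We trivialize $M$ near $p_j$ by $z^{-1}\psi^*\mathbf e$, and $L$ dually. Set $A=\bigoplus_jT_{\psi(p_j)}Y$. For each $\xi=\sum v_i\otimes h_i\in V\otimes H^0(\mathcal M)$ whose image in $V\otimes W$ lies in $\ker\mu$, define a quadratic form on $A$ by
$$q_\xi(a)=\sum_j\sum_i v_i(p_j)\,(\partial_{a_j}^2h_i)(\psi(p_j)).$$

**Proposition (2.3).** *Let $\mathcal Z\subset H_{d,g,r}$ be an irreducible subvariety whose general curve $C$ is as above. Suppose that $h^0(N_C)\le\dim\mathcal Z+\dim A$ and that the $q_\xi$ have no common zero other than $0$. Then the closure of $\mathcal Z$ is a nonreduced component.*

*Proof.* Let $a\in A$ and $R=\mathbb C[t]/(t^3)$. Cover $C$ by $C-B$ and discs around the $p_j$. We glue the trivial deformations of these open sets to a curve $C_R$, and deform $\psi$ to a map $\psi_R:C_R-B\to Y$ given on the $j$-th punctured disc by
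$$\psi(z)+t\,a_j/z+t\,\theta_j(z,t),\qquad \theta_j \text{ regular}.$$
This is possible. At each order the mismatch is a Čech cocycle of $\psi^*T_Y$, and changing the gluing alters it by an arbitrary cocycle of $T_C$. So the obstruction lies in $H^1(N_\psi)=0$. The first order choices can be made linearly in $a$.

Extend $\psi_R^*\mathcal M$ across the discs by the frames $z^{-1}\psi_R^*\mathbf e$, obtaining a deformation $M_R$ of $M$. A section $h\mathbf e$ of $\mathcal M$ becomes $z\,h(\psi_R(z))$ in this frame. By Taylor's formula its polar part at $p_j$ is
$$\frac{t^2}{2z}\,(\partial^2_{a_j}h)(\psi(p_j)).$$
Thus all sections of $M$ extend modulo $t^2$. By Serre duality, so do all sections of $L$ in the residual deformation. Choosing liftings of $V$, we get a linear map $\iota:A\to H^0(N_C)$.

For any extension to $R$ of this first order deformation of $(C,L)$, the obstruction to lifting $V$ is a map $V\to H^1(L)$, that is, a linear form $\Theta$ on $V\otimes W$. By duality, $\Theta(v\otimes w)$ is up to sign the pairing of $v$ with the obstruction in $H^1(M)$ to lifting $w$. For the extension just constructed, taking residues gives $\Theta(\xi)=\pm q_\xi(a)/2$.

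Any other extension differs from it by an element $\eta$ of $H^0(P^1(L)\otimes M)^*$, the tangent space to the deformations of $(C,L)$. This changes $\Theta$ by $\pm\eta\circ\mu$ ([ACG, Ch. XXI]), so it does not affect $\Theta$ on $\ker\mu$. Hence for $a\ne0$ the vector $\iota(a)$ does not extend to second order in the Hilbert scheme.

Vectors tangent to $\mathcal Z$ do extend, because $\mathcal Z$ is smooth at $[C]$. The bound on $h^0(N_C)$ now gives $H^0(N_C)=T\mathcal Z\oplus\iota(A)$, with $\iota$ injective.

Cut the Hilbert scheme at $[C]$ by $\dim\mathcal Z$ functions whose differentials define $\iota(A)$. A vector in the tangent cone of this slice lies in $\iota(A)$ and extends to second order, so it is zero. The slice therefore has dimension zero, and $\dim_{[C]}H_{d,g,r}=\dim\mathcal Z<h^0(N_C)$. ∎

## 3. GAUSSIAN MAPS ON TRIPLE AND QUADRUPLE COVERS

Let $Y$ be a smooth projective curve, $\mathcal M$ a line bundle and $\mathcal F$ a vector bundle on $Y$, and $W=H^0(\mathcal M)$. Let $V$ be a vector space of dimension $r+1$. Fix $b\ge0$ distinct points $y_j$ and nonzero linear forms $\lambda_j$ on the fibres of $\mathcal F$ at these points.

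Locally, $\xi\in V\otimes W$ is a $V$-valued function and a linear map $\phi:V\to H^0(\mathcal F)$ is a matrix of functions. Set
$$U(\phi)=\{\xi\in V\otimes W:\ \phi\xi=0,\ \ \phi\xi'=0,\ \ \lambda_j(\phi\xi''(y_j))=0\ \text{ for all } j\}.$$
For $b=0$ this is the kernel of $V\otimes W\to H^0(P^1(\mathcal F)\otimes\mathcal M)$. Differentiating the first two equations shows that $\phi'\xi=0$ and $\phi\xi''=\phi''\xi$.

**Lemma (3.1).** *Let $\phi_0:V\to H^0(\mathcal F_0)$ be injective, with $H^1(\mathcal F_0)=0$ and forms $\lambda_j$ on $\mathcal F_0$. Let $x_1,\dots,x_t$ be general points of $Y$, and let $\mathcal F\supset\mathcal F_0$ be any bundle with quotient $\bigoplus\mathbb C_{x_i}$. Then a general $\phi:V\to H^0(\mathcal F)$ satisfies*
$$\dim U(\phi)\le\max\{0,\ \dim U(\phi_0)-2t\}.$$

*Proof.* As $\phi_0$ is injective, $U(\phi_0)$ contains no nonzero decomposable tensor. Let $U\subset U(\phi_0)$ have dimension at least 2. Each $\ell\in V^*$ gives a map $U\to W$.

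A linear space of maps of rank at most one has either a common image line or a common kernel of codimension at most one. The first case makes the elements of $U$ decomposable. The second is impossible, since the common kernel is zero. So $\dim\ell(U)\ge2$ for general $\ell$, and at a general point $x$ the conditions $\ell\xi(x)=\ell\xi'(x)=0$ are independent on $U$. If $\dim U=1$, they cut $U$ down to zero.

By induction, for general $(x_i,\ell_i)$ the conditions
$$\ell_i\xi(x_i)=\ell_i\xi'(x_i)=0,\qquad i=1,\dots,t,$$
define a subspace $U'\subset U(\phi_0)$ of dimension $\max\{0,\dim U(\phi_0)-2t\}$.

Since $H^1(\mathcal F_0)=0$, there is a map $\phi_1:V\to H^0(\mathcal F)$ whose composite with $\mathcal F\to\mathbb C_{x_i}$ is $\ell_i$ for each $i$. For $\epsilon\neq0$ every element of $U(\phi_0+\epsilon\phi_1)$ satisfies the displayed conditions. So the limit of these spaces as $\epsilon\to0$ lies in $U'$. ∎

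**Proposition (3.2).** *Let $r\ge6$, $Y=\mathbb P^1$, $\mathcal M=\mathcal O(m)$ with $m\ge6r$, and $b\le4$. Let $\mathcal F$ have rank 3, with all summands of degree at least $r+3$. Set $N=h^0(P^1(\mathcal F)(m))=2\deg\mathcal F+6m$. Then for general $\phi$,*
$$\dim U(\phi)=\max\{0,\ (r+1)(m+1)-N-b\}.$$

*Proof.* The inequality $\ge$ is clear. Take $\mathcal F_0=\mathcal O(r)^3$, let each $\lambda_j$ be the first coordinate, and let $\phi_0$ be general. Consider
$$V\otimes\mathcal O\to P^1(\mathcal F_0)\oplus\bigoplus_j\mathbb C_{y_j},$$
whose last components are $v\mapsto\lambda_j(\phi_0''(y_j)v)$. The target is generated by $H^0(\mathcal F_0)$, has rank 6, and has fibres of dimension at most 7. As $\dim V\ge7$, the map is surjective.

Its kernel $\mathcal K_0$ is a subsheaf of a trivial bundle and has degree $6-6r-b$, so $H^1(\mathcal K_0(m))=0$. Therefore $U(\phi_0)=H^0(\mathcal K_0(m))$ has dimension $(r+1)(m+1)-6r-6m-b$.

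Write $\mathcal F=\bigoplus\mathcal O(a_i)$ with $a_1$ minimal. Choosing the splitting generally, we may assume that no $\lambda_j$ vanishes on the first summand. Embed $\mathcal F_0$ in $\mathcal F$ by
$$\begin{pmatrix}\sigma_1&\tau_2&\tau_3\\0&\sigma_2&0\\0&0&\sigma_3\end{pmatrix},$$
where the $\sigma_i$ have general zeros. The $\tau_i$ have degree $a_1-r\ge3$, so we can choose them so that each $\lambda_j$ restricts to a multiple of the first coordinate. Now apply Lemma (3.1) with $t=\deg\mathcal F-3r$. ∎

**Proposition (3.3).** *Let $r\ge6$ and $2g-2-d=4m+b$, where $0\le b\le4$, $6r\le m\le g/3-r-9$ and*
$$(r+1)(m+1)+b\ge2g-6.$$
*Let $\pi:C\to\mathbb P^1$ be a general cover of degree 4 and genus $g$, and $B$ a general effective divisor of degree $b$. Then $L=\omega_C(-B)\otimes\pi^*\mathcal O(-m)$ is very ample, and its general subseries of dimension $r$ fill up a component of $H_{d,g,r}$. This component is generically smooth if $b=0$ and nonreduced if $b>0$.*

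*Proof.* The kernel $\mathcal T$ of the trace $\pi_*\omega_C\to\mathcal O(-2)$ has rank 3 and degree $g-3$. For a general cover it is balanced ([Ba]).

If an effective divisor $Z$ contains no fibre of $\pi$, the trace $\pi_*\omega_C(-Z)\to\mathcal O(-2)$ is still surjective, and its kernel has colength $\deg Z$ in $\mathcal T$. For $Z=B$ we get
$$0\to\mathcal F\to\pi_*L\to\mathcal O(-m-2)\to0,$$
where $\deg\mathcal F=g-3-b-3m$ and all summands of $\mathcal F$ have degree at least $r+3$. Hence $H^0(L)=H^0(\mathcal F)$ and $W=H^0(\mathcal O(m))$. Taking $Z=B+x+y$ gives $h^1(L(-x-y))=m+1$ for all $x,y\in C$, so $L$ is very ample.

Let $\lambda_j$ be evaluation at $p_j\in B$, and let $\phi:V\to H^0(\mathcal F)$ be the inclusion. Then $\ker\mu$ is defined by $\phi\xi=\phi\xi'=0$, and $N=2g-6-2b$. The hypothesis reads $(r+1)(m+1)\ge N+b$.

By Proposition (3.2), $\operatorname{rk}\mu=N$, and the $b$ linear forms $\lambda_j(\phi\xi''(y_j))$, with $y_j=\pi(p_j)$, are independent on $\ker\mu$. The pairs $(C,L)$ have $w=2g+3+b$ moduli, so (2.1) gives $h^0(N_C)=\dim\mathcal Z+b$. This settles the case $b=0$.

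For $b>0$ apply Proposition (2.3) with $\psi=\pi$. Here $N_\psi$ is torsion, $\dim A=b$, and the forms $q_\xi(a)=\sum_j\lambda_j(\phi\xi''(y_j))\,a_j^2$ include every $a_j^2$. ∎

The next result is needed only for the converse in section 6.

**Proposition (3.4).** *Let $r\ge14$ and $g$ be large. Let $[C]\in H_{d,g,r}$ have $M=\pi^*\mathcal M$, where $\pi:C\to Y$ has degree 3 and $\mathcal M$ is nonspecial with $h^0(\mathcal M)=\alpha$. Assume $(r+1)\alpha\ge2g-4$ and $\deg M<8g/(r+1)$. Then $[C]$ is a limit of smooth points of $H_{d,g,r}$.*

*Proof.* Let $\gamma$ be the genus of $Y$. Since $\deg M=3(\alpha+\gamma-1)$, the hypotheses give
$$\gamma\le\alpha/3+O(1),\qquad \alpha+\gamma\le 8g/45+O(1),\qquad\gamma\le2g/45+O(1).$$
Small deformations of $(Y,\pi,\mathcal M)$ keep $h^0(M)$ constant. So we may assume that $Y$, the branch divisor, $\mathcal M$ and $V$ are general. The pairs $(C,L)$ then have $w=2g+1-2\gamma$ moduli.

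Write $\pi_*\mathcal O_C=\mathcal O_Y\oplus\mathcal E^*$. Then $\deg\mathcal E=g-3\gamma+2$, and $\det\mathcal E$ is general because its square is the class of the branch divisor. With $\mathcal F=\mathcal E\otimes\omega_Y\otimes\mathcal M^{-1}$ we have $H^0(L)=H^0(\mathcal F)$ and $\ker\mu=U(\phi)$, where $b=0$.

The curve $C$ lies in $\mathbb P(\mathcal E)$ with class $\mathcal O(3)\otimes\det\mathcal E^{-1}$ ([Mi]), and meets every section nonnegatively. So quotient line bundles of $\mathcal E$ have degree at least $\deg\mathcal E/3$. Those of $\mathcal F$ thus have degree at least
$$g/3-\alpha-1\ge4\gamma+g/45-O(1).$$

Take general line bundles $L_1,L_2$ of degrees $2\gamma+r$ and $\gamma+r$. Split $V=V_1\oplus V_2$ with $\dim V_j\ge7$, and choose general inclusions $V_j\subset H^0(L_j)$. They embed $Y$ with normal bundles $N_j$, and they define $\phi_0:V\to H^0(\mathcal F_0)$ for $\mathcal F_0=L_1\oplus L_2$. We have $U(\phi_0)=\bigoplus H^0(N_j^*\otimes L_j\otimes\mathcal M)$ and
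$$\chi(N_j^*\otimes L_j\otimes\mathcal M)\ge5\alpha-6\gamma-2r>0.$$

By [ALY], the normal bundle $N_j$ of a general nonspecial curve in a projective space of dimension at least 6 has $H^0(N_j(-D))=0$ or $H^1(N_j(-D))=0$, for a general effective divisor $D$ of any degree. As $\mathcal M$ is general, Serre duality gives $H^1(N_j^*\otimes L_j\otimes\mathcal M)=0$. Hence
$$\dim U(\phi_0)=(r+1)\alpha-\chi(P^1(\mathcal F_0)\otimes\mathcal M).$$

By the bound on quotients, $\mathcal F\otimes L_1^{-1}$ is globally generated, so $L_1$ is a subbundle of $\mathcal F$. Since $H^1(L_1\otimes L_2^{-1})=0$, every map $L_2\to\mathcal F/L_1$ lifts to $\mathcal F$. So every member of $|\det\mathcal F\otimes L_1^{-1}\otimes L_2^{-1}|$ is the degeneracy divisor of an inclusion $\mathcal F_0\subset\mathcal F$.

This line bundle is general and has degree greater than $\gamma$, so the degeneracy points may be taken general. Lemma (3.1) shows that either $\ker\mu=0$, or
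$$\operatorname{rk}\mu\ge\chi(P^1(\mathcal F)\otimes\mathcal M)=2g+2\gamma-4=4g-3-w.$$
In the first case $H^1(N_C)=0$. In the second case (2.1) gives $h^0(N_C)\le\dim\mathcal Z$. In both cases $[C]$ is a smooth point. ∎

## 4. CURVES ON CONIC BUNDLES

For a smooth surface $S\subset\mathbb P^r$ with hyperplane class $H$ and canonical class $K$, set
$$\mathcal N=N_S^*(H)=\ker\big(V\otimes\mathcal O_S\to P^1(H)\big).$$

**Lemma (4.1).** *Let $S$ be rational, with $H^1(\mathcal O_S(H))=0$.*

*(a) Let $C\subset S$ be smooth and irreducible with $K\cdot C<0$. Then the flag Hilbert scheme is smooth at $(C,S)$, and the differential of its projection to the Hilbert scheme of curves has corank at most $h^1(\mathcal N(K+C-H))$.*

*(b) If $G$ is a divisor such that $G-2K-4H$ is nef and big, then $H^1(\mathcal N(G))=0$.*

*Proof.* (a) The Euler sequence and $H^2(T_S)=0$ give $H^1(N_S)=0$, and $K\cdot C<0$ gives $H^1(N_{C/S})=0$. This proves smoothness. The cokernel of the differential injects into $H^1(N_S(-C))$, which is dual to $H^1(\mathcal N(K+C-H))$.

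(b) Put $Q=G-2K-4H$. Since $\det P^1(H)=K+3H$, the Buchsbaum–Rim complex ([E, A2.6]) gives an exact sequence
$$\textstyle\bigwedge^5V\otimes P^1(H)^*(K+Q+H)\to\bigwedge^4V\otimes\mathcal O(K+Q+H)\to\mathcal N(G)\to0.$$
The middle term has no $H^1$, by Kawamata–Viehweg vanishing. It suffices to see that the left term has no $H^2$. Now $P^1(H)^*(K+Q+H)$ is an extension of $T_S(K+Q)$ by $\mathcal O(K+Q)$. Their $H^2$ are dual to $H^0(\Omega^1_S(-Q))$ and $H^0(\mathcal O(-Q))$. Both vanish because $Q$ is big, the first by Bogomolov's theorem ([EV]). ∎

From now on in this section, $S$ is the blow-up of $\mathbb P^1\times\mathbb P^1$ at $\delta$ general points, with exceptional curves $E=E_0,E_1,\dots,E_{\delta-1}$. Let $\Sigma,F$ be the two rulings, and $\pi:S\to\mathbb P^1$ the conic bundle with fibre $F$.

Set $H=-K+nF$. Then $\mathcal F=\pi_*\mathcal O(H)$ has colength $\delta$ in $\mathcal O(n+2)^3$. We assume that $\mathcal F$ is ample, that $r\ge5$, and that $h^0(H)=3n+9-\delta\ge r+1$. Then $H$ is very ample, and we embed $S$ in $\mathbb P^r$ by a general $V\subset H^0(H)$. We use the following fact.

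(4.2) *If $k\ge1$, $0\le m_i\le k$ and $l>\sum m_i$, then $k\Sigma+lF-\sum m_iE_i$ is base point free and big.*

Indeed this class is a sum of copies of $F$ and of $k$ base point free classes $\Sigma+|I|F-\sum_{i\in I}E_i$.

**Proposition (4.3).** *Let $|C|$ be a base point free and big system on $S$ with $C\cdot E=1$, $C\cdot F\ge3$ and $K\cdot C<0$. Set $G=C+K-H-3E$ and suppose $H^1(\mathcal N(G))=0$. Then, as $S$, $V$ and $C$ vary, the curves $C$ fill up a nonreduced component of the Hilbert scheme.*

*Proof.* The curve $C$ is nondegenerate, as $(H-C)\cdot F<0$. Contract $E$ to a point $p$ of a surface $\bar S$, and let $\mathfrak m$ be the maximal ideal at $p$. Let $\psi:C\to\bar S$ be the induced embedding and $p_1=C\cap E$. Then $H^1(N_\psi)=0$.

The divisor $D=G+2E$ has $D\cdot E=0$, so it comes from a line bundle $\mathcal M$ on $\bar S$. Moreover $M=\mathcal O_C(D+E)=\psi^*\mathcal M(p_1)$. Since $H^1(K-H)=0$, the space $H^0(\mathcal M)=H^0(D+E)$ surjects onto $W$. We are therefore in the situation of section 2, with $A=T_p\bar S$.

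View the elements of $V$ as functions on $\bar S$ vanishing at $p$. If $z$ and $u$ are base and fibre coordinates at $p$, then $z,u,u^2$ is a local basis of $\mathcal F$. As $\mathcal F$ is ample and $V$ is general of dimension at least 6, $V$ surjects onto $\mathcal F/z^2\mathcal F$. Hence $V\to\mathfrak m/\mathfrak m^3$ is onto, and $V$ contains an element of order exactly 3.

The point $p_1$ is general on $E$, so the leading cubic of this element does not vanish on the tangent line of $\psi(C)$. We can thus choose a basis $v_1,\dots,v_{r+1}$ of $V$ such that:

- $x=v_1$ and $y=v_2$ are coordinates at $p$, and $\psi(C)$ is tangent to $y=0$;
- $v_3,v_4,v_5$ have leading forms $x^2,xy,y^2$;
- $v_i\in\mathfrak m^3$ for $i\ge6$, and the leading form of $v_6$ is congruent to $x^3$ modulo $y$.

*The tangent space.* The bundle $\mathcal N|_E$ is a subbundle of a trivial bundle. It has rank $r-2$ and degree $-2$, and $H^0(\mathcal N|_E)=V\cap\mathfrak m^3$ has dimension $r-4$. So $\mathcal N|_E=\mathcal O^{r-4}\oplus\mathcal O(-1)^2$. Adding $E$ to $G$ three times, we find
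$$H^1(\mathcal N(D))=0,\qquad h^1(\mathcal N(D+E))\le h^1(\mathcal N|_E(-1))=2.$$
Small deformations of $(C,S)$ are pairs of the same kind. So Lemma (4.1)(a) gives $h^0(N_C)\le\dim\mathcal Z+2$, where $\mathcal Z$ is the family of our curves.

*The quadratic forms.* A section $\xi=\sum v_i\otimes h_i$ of $\mathcal N(D)$ restricts to an element of $\ker\mu$. As sections of $L$, all the $v_i$ except $v_1$ vanish at $p_1$. So $q_\xi$ is a fixed nonzero multiple of the Hessian of $h_1$ at $p$.

Near $p$, the equations $\sum h_iv_i=0$ and $\sum h_i\,dv_i=0$ that define $\mathcal N$ are equivalent to
$$h_1=-\sum_{i\ge3}h_i\,\partial_xv_i,\qquad h_2=-\sum_{i\ge3}h_i\,\partial_yv_i,\qquad\sum_{i\ge3}h_i\tilde v_i=0,$$
where $\tilde v=x\partial_xv+y\partial_yv-v$. The functions $\tilde v_3,\tilde v_4,\tilde v_5$ generate $\mathfrak m^2$. So any solution of the last equation modulo $\mathfrak m^4$ becomes an exact solution after changing $h_3,h_4,h_5$ by elements of $\mathfrak m^2$. We take three such solutions, with the unlisted $h_i$ ($i\ge 3$) equal to zero:

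- $(h_3,h_4)=(y,-x)$, which gives $h_1\equiv-xy$ modulo $\mathfrak m^3$;
- $(h_4,h_5)=(y,-x)$, which gives $h_1\equiv-y^2$;
- $h_6=1$, $h_3=-2x$ and suitable linear forms $h_4,h_5$, which gives $h_1\equiv x^2+y\cdot(\text{linear form})$.

These are sections of $\mathcal N(D)$ near $E$. Since $H^1(\mathcal N(D-2E))=0$, each agrees on $2E$ with a global section. The differences have all $h_i\in\mathfrak m^2$, hence $h_1\in\mathfrak m^3$ by the first equation. So the $q_\xi$ span all quadratic forms on $A$, and Proposition (2.3) applies. ∎

Write $C=k\Sigma+lF-\sum m_iE_i$ with $m_0=1$. Then
$$d=2l+(n+2)k-\sum m_i,\qquad g=(k-1)(l-1)-\sum\binom{m_i}2.\tag{4.4}$$

**Corollary (4.5).** *Fix $\delta=402$. There is a constant $c$ such that, for $n\ge c$, the hypotheses of Proposition (4.3) hold in each of the following cases:*

*(a) $k\ge10$, $4\le m_i\le k-4$ for $i\ge1$, and $l\ge5n+ck$;*

*(b) $r\ge7$, $k=6$, $2\le m_i\le4$ for $i\ge1$, and $l\ge4n+ck$.*

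*Proof.* The summands of $\mathcal F$ have degree $n+O(1)$. By (4.2), only the vanishing of $H^1(\mathcal N(G))$ needs proof. In case (a),
$$G-2K-4H=(k-8)\Sigma+(l-5n-8)F-\sum_{i\ge1}(m_i-4)E_i$$
is nef and big by (4.2), and Lemma (4.1)(b) applies.

In case (b), $G=2\Sigma+(l-n-4)F-2E-\sum_{i\ge1}(m_i-2)E_i$. Let $\mathcal K$ be the kernel of the surjection $V\otimes\mathcal O_{\mathbb P^1}\to P^1(\mathcal F)$. Since $r\ge7$, Proposition (3.2) with $b=0$ and $m=\deg\mathcal F$ gives $H^1(\mathcal K(m))=0$. So the summands of $\mathcal K$ have degree at least $-3n$.

The factorization $V\otimes\mathcal O_S\to\pi^*P^1(\mathcal F)\to P^1(H)$ gives a filtration of $\mathcal N$ with graded pieces
$$\pi^*\mathcal K,\qquad\mathcal R(-2F),\qquad\mathcal O(K+(n+4-\delta)F).$$
Here $\mathcal R=\ker(\pi^*\mathcal F\to\mathcal O(H))$, and the last piece is the conormal bundle of $S$ in $\mathbb P(\mathcal F)$ twisted by $H$. There is also the Koszul resolution
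$$0\to\pi^*\det\mathcal F\,(-2H)\to\pi^*\textstyle\bigwedge^2\mathcal F\,(-H)\to\mathcal R\to0.$$
So it suffices to prove the vanishing of three kinds of groups:

- $H^1(G-jF)$ for $j\le3n$;
- $H^1(K+G+jF)$ for $j=n+O(1)$;
- $H^2(2K+G+jF)$ for $j=n+O(1)$.

The first two vanish by (4.2) and Kawamata–Viehweg. The last is dual to $H^0(-K-G-jF)$, and this class has degree $-l+O(1)<0$ on the nef class $\Sigma$. ∎

## 5. NONREDUCED COMPONENTS OF GIVEN DEGREE AND GENUS

**Theorem (5.1).** *Let $r\ge5$. There is $g_0(r)$ with the following property. Suppose that $g\ge g_0(r)$, that (1.1) holds, and that either $r\ge7$ and (1.2) holds, or $r\le6$ and $3g\ge7d$. Then $H_{d,g,r}$ has a nonreduced component.*

*Proof.* We split the range of $d$ into three parts. The constant $c_1$ is chosen in Case 2. For $r=5,6$ we have $d\le0.43g$.

*Case 1: $d\ge0.69g$.* Write $2g-2-d=4m+b$ with $1\le b\le4$. Then (1.2) is exactly the inequality $(r+1)(m+1)+b\ge2g-6$. For large $g$ it forces $m\ge6r$. Also $m\le0.3275g\le g/3-r-9$. So Proposition (3.3) applies.

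*Case 2: $c_1\sqrt g\le d\le0.69g$.* Let $k=2h$ with $h=3$ or $h\ge5$, and set $\tau=\max\{1,h-4\}$. Take $m_0=1$, and choose $m_1\in\{h-1,h\}$ so that $d+1+m_1$ is even. For the other multiplicities take 200 pairs $h+t_j,\ h-t_j$ with $0\le t_j\le\tau$.

For each integer $n$, the first equation of (4.4) determines an integer $l$ independent of the $t_j$. Raising $n$ by one lowers the genus by $k(k-1)/2$. Choose $n$ so that, when all $t_j=0$, the genus is $g+x$ with
$$0\le x<k(k-1)/2\le50\tau^2.$$
Nonzero $t_j$ lower the genus by $\sum t_j^2$. Now $x$ is a sum of 50 integers in $[0,\tau^2]$, each of which is a sum of four squares. So we can solve both equations (4.4), and the solution has
$$l=\frac g{k-1}+O(k),\qquad nk=d-\frac{2g}{k-1}+O(k).$$
Put $\nu=4$ if $k=6$ and $\nu=5$ otherwise. Corollary (4.5) applies as soon as
$$\frac{2g}{k-1}+c'k\ \le\ d\ \le\ \frac{(2+k/\nu)\,g}{k-1}-c'k^2.\tag{5.2}$$

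For large $g$, the value $k=6$ covers $0.43g\le d\le0.69g$. If $d\le0.43g$, let $k$ be the least even integer $\ge10$ satisfying the left inequality. For $c_1$ and $g$ large this $k$ exists, and $c'k^2\le g/100$. If $k=10$, the right inequality holds because $4/9-1/100>0.43$. If $k\ge12$, it holds because minimality gives
$$d<\frac{2g}{k-3}+c'k\le\frac{2g}{k-1}+\frac{4g}{99}+c'k.$$

*Case 3: $d\le c_1\sqrt g$.* Take $n=s-r-1\ge1$ and $\delta=3s-4r+5\in\{4,5,6\}$. Then $S$ is a del Pezzo surface of degree at least 2, and $h^0(H)=r+1$. Since $\delta\le 6$ general points impose independent conditions on $|2\Sigma+F|$, we have $H^1(-K-F)=0$. Hence $\mathcal F$ is ample.

On the surface $\bar S$ obtained by contracting $E$, the class $\bar H=-K_{\bar S}+nF$ is ample and $\bar H^2=s$.

Let $k$ be odd. For $i\ge1$ put $m_i=(k\pm(2t_i+1))/2$, where $t_i\ge0$ and $t_i=0$ for $i>3$. Choose the sign in $m_1$ so that the first equation of (4.4) gives an integer $l$. With $\Delta=d-r+s/2$, the second equation becomes
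$$g=g_k-\sum_{i=1}^3\frac{t_i(t_i+1)}2,\qquad g_k=\frac{k-1}2\Big(\Delta-\frac{s(k-1)}4\Big)\in\mathbb Z.$$
The maximum of $g_k$ over odd $k$ is at least $\Delta^2/2s-s/8$, which is at least $g$ by (1.1).

Let $k$ be the least positive odd integer with $g_k\ge g$. Then
$$2g/\Delta\le k\le2\Delta/s+2,\qquad 0\le g_k-g\le\Delta.$$
By Gauss's theorem, $g_k-g$ is a sum of three triangular numbers. So we can solve (4.4) with $t_i=O(\sqrt d)$.

The class $\bar C=C+E$ comes from $\bar S$, and
$$\bar C=\frac k2\bar H+\frac12\Big(d+1-\frac{sk}2\Big)F+\sum_{i\ge1}\Big(\frac k2-m_i\Big)\Big(E_i-\frac F2\Big).$$
The second coefficient is bounded below, and those in the last sum are $O(\sqrt d)$. On the other hand $k$ grows linearly in $d$, because $g\ge d^2/c_1^2$. So for large $g$, $\bar C$ minus any fixed divisor is ample on $\bar S$.

It follows that $C=(\bar C+K_{\bar S})-K$ is ample, hence base point free, with $K\cdot C<0$. It also follows that $G-2K-4H=\bar C+4K_{\bar S}-5nF$ is nef and big. Lemma (4.1)(b) and Proposition (4.3) complete the proof. ∎

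## 6. SHARPNESS OF THE TWO INEQUALITIES

**Theorem (6.1).** *Let $r\ge14$ and $g\ge g_1(r)$. If (1.2) fails, every component of $H_{d,g,r}$ is generically smooth.*

*Proof.* Set $e=2g-2-d$. The failure of (1.2) implies $e<8g/(r+1)$. Let $C$ be general in a component, and let $w$ be as in (2.2).

If $\alpha\le2$, then $\mu$ is injective, since two independent sections have nonzero Wronskian. Then $H^1(N_C)=0$ and we are done.

Suppose $\alpha\ge3$. Write $|M|=\pi^*|\mathcal M|+B$, where $B$ is the base divisor and $\pi:C\to Y$ is the map onto the normalization of the image of $|M|$. Put $k=\deg\pi$, $\gamma=g(Y)$, $n=\deg\mathcal M$ and $\beta=\deg B$. Then $e=kn+\beta$ and $h^0(\mathcal M)=\alpha$.

*Case 1: $k=1$.* Curves of genus $g$ with a birational $g^2_n$ depend on at most $3n+g-9$ moduli ([AC]). Counting the nets in $|\mathcal M|$ gives $w\le3e+g-3\alpha$. By (2.2), $(r-2)\alpha\ge3(g-e-1)$. With $x=g/(r+1)$ we get $e<8x$ and, as $r\ge14$, $\alpha\ge\frac74x-1$. Castelnuovo's bound gives
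$$g\le\sum_{j\ge1}\max\{0,\,n-1-j(\alpha-2)\}\le\frac{(2e-\alpha)^2}{8(\alpha-2)}.$$
Thus $14(r+1)\le(57/4)^2+o(1)$ as $g\to\infty$. This is false, since $(57/4)^2<204<210$.

In the remaining cases $k\ge2$, and the covers $\pi$ depend on at most $2g-2-(2k-3)(\gamma-1)$ moduli.

*Case 2: $k\ge2$ and $\mathcal M$ is special.* Then $\gamma\ge\alpha$. By the theorems of Clifford and Martens ([ACGH]), $n-2\alpha+2\ge0$ and $\mathcal M$ depends on at most that many parameters. So (2.2) gives
$$2g-2\le r\alpha+(n-2\alpha+2)+\beta\le\frac r4(e+4)<\frac{2rg}{r+1}+r,$$
which is false for large $g$.

*Case 3: $k\ge2$ and $\mathcal M$ is nonspecial.* Here $n=\alpha-1+\gamma$ and
$$w\le2g+2k-5-(2k-4)\gamma+\beta.$$
As $L$ is very ample, $h^0(M(x_1+x_2))=\alpha$ for all $x_1,x_2\in C$. So no divisor $B+x_1+x_2$ contains a fibre of $\pi$. Hence $k\ge3$, and $\beta=0$ if $k=3$.

If $k=3$, then (2.2) gives $(r+1)\alpha\ge2g-4$. By Proposition (3.4), $[C]$ is a limit of smooth points. As $[C]$ lies on only one component, that component is generically smooth.

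If $k\ge4$, set
$$b'=e-4(\alpha-1)=(k-4)(\alpha-1)+k\gamma+\beta\ge2(k-4)+\beta.$$
By (2.2), $(r+1)\alpha+b'\ge2g-6$, that is, $(r-3)\alpha\ge d-8$. If $b'\ge1$, then $\alpha\le\lceil e/4\rceil$ and (1.2) would hold. So $b'=0$, which means $k=4$ and $\beta=\gamma=0$. Deforming $\pi$ to a general cover, we see that the component is the generically smooth one of Proposition (3.3) with $b=0$. ∎

**Theorem (6.2).** *Let $r\ge5$ and $\sigma=\lfloor4r/3\rfloor$, so that $\sigma=s$ unless $r\equiv2\pmod3$. As $d\to\infty$, only $o(d^2)$ integers $g\ge d^2/2\sigma$ are such that $H_{d,g,r}$ has a nonreduced component.*

*Proof.* Discarding $O(d)$ values, we may assume $g\ge d^2/2\sigma+cd$ with $c$ large. Let $C$ be general in a nonreduced component.

For large $d$, a curve lying on no surface of degree less than $\sigma$ has genus at most $d^2/2\sigma+O(d)$ ([CCD]). So $C$ lies on an integral surface of degree $t\le\sigma-1$. These surfaces and their minimal desingularizations $S$ form a bounded family. In particular $C$ is not contained in the singular locus, and it lifts to $S$. Let $H$ be the pull-back of the hyperplane class.

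All the surfaces $S$ below have $p_g=0$, so only finitely many triples $(\operatorname{Num}S,H,K)$ occur.

*Claim (6.3). Let $\Lambda\subset H^\perp$ be a fixed lattice of rank at most 2. The classes of degree $d$ in one coset of $\Lambda$ give $o(d^2)$ nonnegative genera, uniformly in the coset.*

Indeed, write $2C+K=x+y$ with $x\perp\Lambda$ and $y$ in the dual lattice of $\Lambda$. Then $8g-8+K^2=x^2+y^2$. The class $x$ depends only on the coset, and $x^2\le O(d^2)$ by the Hodge index theorem. So $g$ is determined by the number $-y^2=O(d^2)$. By the theorem of Landau and Bernays ([Be]), a fixed positive definite form in at most two variables takes $o(X)$ values up to $X$. This proves the claim.

By the claim, we may assume that $S$ has Picard number at least 4. Every $(-1)$-curve has positive degree, by minimality, so the cone theorem shows that $K+H$ is nef.

Since $t<2r-2$, Clifford's theorem shows that $H$ is nonspecial on a general member of $|H|$. Hence $r\le(t-K\cdot H)/2$, and in particular $K\cdot H<0$. From $(K+H)^2\ge0$ we obtain
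$$K^2\ge4r-3t\ge3.\tag{6.4}$$
So $S$ is rational, and $H^1(\mathcal O_S(H))=0$.

Riemann–Roch gives $h^0(-K)\ge4$. An anticanonical divisor through a point of $C$ has bounded degree, so it does not contain $C$. Therefore $K\cdot C<0$ and $H^1(\mathcal O_S(C))=0$.

Now deform $S$ to a del Pezzo surface $S'$, by deforming a minimal ruled model and the centres of the blow-ups. The line bundles $H$ and $\mathcal O(C)$ extend, together with their sections. So $C$ deforms, within the given component, to a curve on $S'$.

The class $H$ is nef on $S'$, and we claim that it is ample. A $(-1)$-curve of degree zero would specialize to a divisor on $S$ whose components are all contracted by $H$. By minimality these have nonnegative canonical degree, which is impossible. As $K^2\ge3$, $H$ is then very ample on $S'$. Choosing the sections generally, we may assume $S'\subset\mathbb P^r$.

If $C-5H$ were nef on $S'$, Lemma (4.1) with $G=K+C-H$ would show that the deformed curve is a smooth point of the Hilbert scheme. This is impossible on a nonreduced component. So some $(-1)$-curve $E$ satisfies $0\le C\cdot E<5H\cdot E=O(1)$.

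The class $H'=H+(H\cdot E)E$ has $H'^2\ge t+1$ and $C\cdot H'=d+O(1)$. By the Hodge index theorem,
$$2g-2<C^2\le\frac{(d+O(1))^2}{t+1}.$$
For $c$ large this forces $t\le\sigma-2$. Then (6.4) gives $K^2\ge6$, so the Picard number is at most 4. The class of $C$ now lies in one of boundedly many cosets of $\langle H,E\rangle^\perp$, which has rank at most 2. Claim (6.3) completes the proof. ∎

**(6.5)** *Remark.* The following cases are not settled here.

- We do not treat $r=3,4$.
- For $5\le r\le13$ we do not prove that our linear bound is optimal.
- For $r\equiv2\pmod3$ the strip $d^2/2s<g<d^2/(2s-2)$ remains open. There the lattice in the last step of the proof can have rank 3.
- The constants $g_0(r)$ and $g_1(r)$ are not computed.
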